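\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Powers of $t$ among the entire algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the integral closure of $\kk[t]$ in an algebraic closure of $\kk(t)$, where $\kk$ is not algebraic over a finite field. We give a short and elementary proof of the theorem of Dupuy and Hrushovski that $(A,t)$ interprets arithmetic. The same method removes the parameter $t$.
\end{abstract}

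\maketitle

\section{Introduction}

For a field $\kk$, let $\Omega$ be an algebraic closure of $\kk(t)$, and let $A$ be the ring of elements of $\Omega$ integral over $\kk[t]$. When $\kk=\Cc$, these are the entire algebraic functions. The ring $A$ stands to $\kk[t]$ as the ring of all algebraic integers stands to $\Zz$, and the algebraic integers have a decidable theory \cite{vdd}. So does $A$, if $\kk$ is algebraic over a finite field \cite{vddm}, \cite{ps}. All other fields are said to have \emph{positive Kronecker dimension}. For these, Dupuy and Hrushovski \cite{dh} found the opposite behaviour, and our purpose is to give a simple proof of their theorem.

\begin{thm}\label{main}
If $\kk$ has positive Kronecker dimension, then $(A,+,\cdot,t)$ interprets $(\Nn,+,\cdot)$, with no further parameters. In particular $\Th(A,+,\cdot,t)$ interprets $\Th(\Nn,+,\cdot)$.
\end{thm}

After proving the theorem we show that $t$ can be dispensed with as well (Proposition~\ref{withoutt}). This was left open in \cite{dh}.

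Everything rests on the definable set
\begin{equation}\label{defD}
D=\{\,y\in A\smallsetminus\{0\} : \ \forall u\in A^\times\ \ \exists u'\in A^\times\ \ \ y\equiv u' \bmod (t-u)A\,\}.
\end{equation}
It contains $t$ and all units, and is closed under multiplication. We show that each element of $D$ is a unit times a rational power of $t$. The proof takes one norm, and then compares the sizes of the values of $y$ above a point $t=c$ close to $0$, for a suitable valuation of $\kk$. Multiplication in $D$ adds exponents. The orders of vanishing of an element of $A$ above $t=0$ code a finite set of exponents, and addition together with finite sets gives arithmetic.

The proof in \cite{dh} interprets the direct limit of the Picard groups of all finite covers of the affine line. It uses Hilbert irreducibility and Galois traces to define the lines spanned there by points of an elliptic curve, recovers $\Qq$ from these lines, and ends with Julia Robinson's definition of $\Zz$ in $\Qq$. We need none of these steps, only textbook commutative algebra. We do keep two ideas of \cite{dh}: that the source of undecidability is a failure of glueing which persists in all covers, and that the multiples of an element can be isolated by intersecting the members of a definable family that contain it.

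The other ingredients also have precedents. The shape of \eqref{defD} resembles the formula by which Mazur, Rubin and Shlapentokh define $\Zz$ in rings of algebraic integers, and they too push congruences with units down by the norm \cite[\S2]{mrs}. Models of arithmetic built on the powers of an element appear in \cite{rr}. The use of definable families of finite sets is due to Julia Robinson \cite{jr62} and Henson (see \cite[\S3.3]{vdd}). The definability of multiplication from addition and divisibility is classical; see \cite{jr49}.

\section{Units, norms and congruences}

Replacing $\kk$ by its algebraic closure in $\Omega$ leaves $A$ unchanged. So from now on $\kk$ is algebraically closed, of positive Kronecker dimension. We write $y\sim z$ if $y/z\in A^\times$. For $x\in A$ and $q\in\Qq_{\ge0}$, the power $x^q$ lies in $A$ and is determined up to a root of unity. We use three standard facts \cite[Chapters V and VI]{bourbaki}.
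\begin{itemize}
\item[(a)] A homomorphism from a ring to an algebraically closed field extends to any integral extension of the ring.
\item[(b)] A field that is finitely generated as a ring is finite.
\item[(c)] If $\Lambda$ is a subring of a field and $\mathfrak p$ is a prime ideal of $\Lambda$, then some valuation of the field is nonnegative on $\Lambda$ and positive on $\mathfrak p$.
\end{itemize}

\begin{lem}\label{norm}
Let $L\subset\Omega$ be a finite extension of $\kk(t)$, and let $R=A\cap L$.
\begin{enumerate}
\item The group $R^\times/\kk^\times$ is finitely generated.
\item Let $y,f\in R$. If $y$ is congruent modulo $fA$ to a unit of $A$, then for some $n\ge1$, $y^n$ is congruent modulo $fR$ to a unit of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The divisor of a unit of $R$ is supported on the finitely many poles of $t$ in $L$, and it determines the unit up to a constant factor. So $R^\times/\kk^\times$ embeds in a free abelian group of finite rank.

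(2) Say $u=y-fz$, with $u\in A^\times$ and $z\in A$. The minimal polynomial $Z^n+b_1Z^{n-1}+\dots+b_n$ of $z$ over $L$ has coefficients in $R$, so
\[ N_{L(z)/L}(u)=y^n+b_1fy^{n-1}+\dots+b_nf^n\equiv y^n \bmod fR .\]
The left side is a unit of $R$, since the norms of $u$ and $u^{-1}$ both lie in $R$.
\end{proof}

\subsection{Warmup: a double cover}
Let $s\in A$ satisfy $s(1-s)=t$. Then $s$ vanishes at only one of the two points above $t=0$, and we expect that $s\notin D$. Here $R=\kk[s]$ has only constant units. Let $c=a(1-a)$ with $a\in\kk\smallsetminus\{0,1\}$. If $s$ is congruent to a unit modulo $t-c$, then by Lemma~\ref{norm} some $s^n$ is congruent to a constant, so $a^n=(1-a)^n$. Choosing $a$ so that $a/(1-a)$ is not a root of unity, we see that $s\notin D$.

In a general cover there are nonconstant units. We deal with them by choosing a valuation of $\kk$ that does not see their values.

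\begin{prop}\label{powers}
If $y\in D$, then $y\sim t^q$ for some $q\in\Qq_{\ge0}$.
\end{prop}

\begin{proof}
Let
\[F(t,Y)=Y^d+a_1(t)Y^{d-1}+\dots+a_d(t),\qquad a_i\in\kk[t],\]
be the minimal polynomial of $y$ over $\kk(t)$. Let $c\in\kk^\times$, and let $\eta$ be a root of $F(c,Y)$. By (a), there is a $\kk$-algebra homomorphism $\phi:A\to\kk$ with $\phi(t)=c$ and $\phi(y)=\eta$. Since $y$ is congruent to a unit modulo $t-c$, we have $\eta\neq0$. Thus $a_d$ has no zero in $\kk^\times$, and $a_d=\lambda t^m$ with $\lambda\in\kk^\times$.

We now choose $c$. Let $R=A\cap\kk(t,y)$, and let $e_1,\dots,e_r$ generate $R^\times$ modulo $\kk^\times$. Take a finitely generated subring $\Lambda$ of $\kk$, so large that
\begin{itemize}
\item[(i)] each $e_j$ and each $e_j^{-1}$ is integral over $\Lambda[t]$;
\item[(ii)] each nonzero coefficient of each $a_i$ is a unit of $\Lambda$;
\item[(iii)] $\Lambda$ is infinite.
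\end{itemize}
Condition (iii) can be met because $\kk$ has positive Kronecker dimension. By (b), $\Lambda$ is not a field. So by (c) there are a nonzero $c\in\Lambda$ and a valuation $v$ of $\kk$ with $v\ge0$ on $\Lambda$ and $v(c)>0$.

\emph{All roots of $F(c,Y)$ have the same valuation.} Indeed, Lemma~\ref{norm} gives a congruence
\[ y^n\equiv\alpha\, e_1^{n_1}\cdots e_r^{n_r} \bmod (t-c)R,\qquad n\ge1,\ \ n_j\in\Zz,\ \ \alpha\in\kk^\times .\]
Let $\eta$ be any root, and apply a homomorphism $\phi$ as above. By (i), both $\phi(e_j)$ and its inverse are integral over $\Lambda[c]=\Lambda$, so $v(\phi(e_j))=0$. Hence $n\,v(\eta)=v(\alpha)$, and the right side does not depend on $\eta$.

The product of the $d$ roots is $\pm\lambda c^m$, so their common valuation is $\frac md v(c)$. Up to sign $a_i(c)$ is their $i$-th elementary symmetric function, so $v(a_i(c))\ge \frac{im}{d}v(c)$. On the other hand, if $a_i\ne0$ vanishes to order $m_i$ at $t=0$, then $v(a_i(c))=m_iv(c)$ by (ii). Therefore $m_i\ge im/d$.

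Put $\theta=t^{m/d}$. We have shown that $a_i/\theta^i\in A$ for all $i$. So $y/\theta$ is a root of
\[ Y^d+(a_1/\theta)Y^{d-1}+\dots+(a_{d-1}/\theta^{d-1})Y+\lambda ,\]
a monic polynomial over $A$ whose constant term is a unit. Hence $y/\theta\in A^\times$.
\end{proof}

\section{A definable family of finite sets}

The ring $A$ is the union of the Dedekind rings $A\cap L$, with $L$ finite over $\kk(t)$. So for each maximal ideal $\fm$ of $A$, the localization $A_\fm$ is the ring of a valuation $w_\fm:\Omega^\times\to\Qq$. We normalize it by $w_\fm(t-c)=1$, where $c$ is the constant with $t-c\in\fm$. For nonzero $y,z\in A$, put
\[E(y)=\{w_\fm(y): t\in\fm\},\]
and let $y\approx z$ abbreviate the first-order formula
\[ \exists a\ \bigl(\,y\mid az\ \wedge\ z\mid ay\ \wedge\ 1\notin tA+(1-a)A\,\bigr).\]

\begin{lem}\label{sets}
Let $y,z\in A$ be nonzero.
\begin{enumerate}
\item $y\approx z$ if and only if $w_\fm(y)=w_\fm(z)$ for some $\fm$ containing $t$.
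\item $E(y)$ is finite.
\item Every nonempty finite subset of $\Nn$ is $E(y')$ for some nonzero $y'\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality $w_\fm(y)=w_\fm(z)$ holds exactly when $y\mid az$ and $z\mid ay$ for some $a\notin\fm$. Multiplying $a$ by an inverse modulo $\fm$, we may take $1-a\in\fm$. The last clause of the formula says that $t$ and $1-a$ lie in a common maximal ideal.

(2) Only finitely many primes of $A\cap\kk(t,y)$ contain $t$.

(3) Let the set be $\{n_1,\dots,n_r\}$. Choose distinct $c_1,\dots,c_r\in\kk$ and $s\in A$ with $\prod_i(s-c_i)=t$, and put $y'=\prod_i(s-c_i)^{n_i}$. A maximal ideal $\fm$ containing $t$ contains exactly one factor $s-c_i$. Then $w_\fm(s-c_i)=1$, so $w_\fm(y')=n_i$. Every $i$ occurs: $A$ is integral over the polynomial ring $\kk[s]$, so $s-c_i$ is not a unit of $A$.
\end{proof}

\section{Interpretations}

\begin{proof}[Proof of Theorem~\ref{main}]
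For $z\in D$, let $\ord z$ be the rational number $q$ with $z\sim t^q$, given by Proposition~\ref{powers}. Then $\ord(zz')=\ord z+\ord z'$, and $w_\fm(z)=\ord z$ for \emph{every} $\fm$ containing $t$. So by Lemma~\ref{sets}(1), for $z\in D$ and any nonzero $y\in A$,
\[ z\approx y\iff \ord z\in E(y). \]
In particular, for $z,z'\in D$ we have $z\approx z'$ if and only if $\ord z=\ord z'$. Let $\mu(z,z')$ be the formula
\[ \exists y\ne0\ \Bigl(1\approx y\ \wedge\ \forall s\in D\ \bigl(s\approx y\ \to\ (s\approx z'\ \vee\ sz\approx y)\bigr)\Bigr).\]
We claim that for $z,z'\in D$ with $\ord z$ a positive integer,
\begin{equation}\label{mult}
\mu(z,z')\iff \ord z'\in\Nn\cdot\ord z .
\end{equation}
Suppose $y$ witnesses $\mu(z,z')$ but $\ord z'\notin\Nn\cdot\ord z$. Taking $s=1,z,z^2,\dots$ in turn, we get $j\ord z\in E(y)$ for all $j\in\Nn$. This contradicts Lemma~\ref{sets}(2). Conversely, if $\ord z'=n\ord z$ with $n\in\Nn$, then any $y$ with $E(y)=\{j\ord z:0\le j\le n\}$ is a witness, and one exists by Lemma~\ref{sets}(3).

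Since $D$ contains every $t^n$, \eqref{mult} shows that $\ord$ maps the definable set $\{z\in D:\mu(t,z)\}$ onto $\Nn$. Under this map, equality pulls back to $\approx$, addition to the relation $zz'\approx z''$, and divisibility by a positive integer to $\mu$.

It remains to define multiplication in $\Nn$ from these. The order is definable from addition. For $n\ge1$, the number $n^2+n$ is the least positive common multiple of $n$ and $n+1$, so squaring is definable. Finally $mn$ is determined by $2mn+m^2+n^2=(m+n)^2$.
\end{proof}

To remove the parameter, we let $t$ vary and compare the resulting copies of $\Nn$.

\begin{prop}\label{withoutt}
The ring $(A,+,\cdot)$ interprets $(\Nn,+,\cdot)$ without parameters, by formulas that do not depend on $\kk$.
\end{prop}

\begin{proof}
Let $D_x$ and $\mu_x$ be the result of writing $x$ for $t$ throughout the definitions of $D$ and $\mu$. The set $D_x$ contains $x$ and all units, and is closed under multiplication. Let $P$ be the definable set of pairs $(x,y)$ such that $x$ is a nonzero non-unit, $D_x$ is totally preordered by divisibility, and $y\in D_x$.

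If $(x,y)\in P$, then $y\sim x^q$ for a unique $q\in\Qq_{\ge0}$, which we call $\ell(x,y)$. To see this, fix $\fm\ni x$ and put $q=w_\fm(y)/w_\fm(x)$. For positive integers $a,b$, the elements $x^a$ and $y^b$ of $D_x$ are comparable. Applying $w_\fm$ shows that $y^b\mid x^a$ if $a/b>q$, and $x^a\mid y^b$ if $a/b<q$. Letting $a/b$ tend to $q$, we get $w_{\mathfrak n}(y)=q\,w_{\mathfrak n}(x)$ for every maximal ideal $\mathfrak n$. So $y\sim x^q$.

Call $x$ \emph{proper} if $A$ is integral over $\kk[x]$. Proposition~\ref{powers} then applies with $x$ in place of $t$, so $(x,y)\in P$ whenever $y\sim x^n$ with $n\in\Nn$. For nonzero $x\in A$ and $c\in\kk$, the element $x_N=x(t-c)^N$ is proper for all large $N$. Indeed, if $x^d+a_1x^{d-1}+\dots+a_d=0$ is the minimal equation of $x$ over $\kk(t)$, then
\[x_N^d+a_1(t-c)^Nx_N^{d-1}+\dots+a_d(t-c)^{Nd}=0 .\]
For large $N$ the last coefficient has larger degree in $t$ than all the others, so $t$ is integral over $\kk[x_N]$.

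Say that $p=(x,y)$ and $p'=(x',y')$ in $P$ are \emph{linked} if there is $(z,s)\in P$ such that $zA+xx'A=A$, and $(xz,ys)$ and $(x'z,y's)$ lie in $P$. In this case, valuations at maximal ideals containing $x$ and $z$ respectively give $\ell(p)=\ell(xz,ys)=\ell(z,s)$. Likewise $\ell(p')=\ell(z,s)$, so $\ell(p)=\ell(p')$. Conversely, suppose $\ell(p)=\ell(p')=n\in\Nn$. As $xx'$ divides a nonzero polynomial in $t$, it is comaximal with some $t-c$. For large $N$, the elements $z=(t-c)^N$, $xz$ and $x'z$ are all proper, so $(z,z^n)$ links $p$ and $p'$.

The forward implication in \eqref{mult} holds for every $x$, in the following form: if $(x,y_1),(x,y_2)\in P$, $\ell(x,y_1)>0$ and $\mu_x(y_1,y_2)$, then $\ell(x,y_2)\in\Nn\cdot\ell(x,y_1)$. The proof is the same, with $E(y)$ replaced by $\{w_\fm(y)/w_\fm(x):x\in\fm\}$. This set is finite because $x$ lies in finitely many primes of $A\cap\kk(t,x,y)$.

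Hence $\ell$ maps $P_0=\{(x,y)\in P:\mu_x(x,y)\}$ into $\Nn$. It is onto, since $(t,t^n)\in P_0$ for all $n$. On $P_0$, equality of values is the relation of being linked. Also, for $p_1,p_2,p_3\in P_0$:
\begin{itemize}
\item $\ell(p_1)+\ell(p_2)=\ell(p_3)$ if and only if $p_1,p_2,p_3$ are linked respectively to pairs in $P$ of the form $(x,y_1)$, $(x,y_2)$, $(x,y_1y_2)$;
\item when $\ell(p_1)>0$, it divides $\ell(p_2)$ if and only if $p_1,p_2$ are linked respectively to pairs $(x,y_1),(x,y_2)\in P$ with $\mu_x(y_1,y_2)$.
\end{itemize}
In both cases ``if'' follows from the above, and for ``only if'' we take $x=t$ and $y_i=t^{\ell(p_i)}$. Multiplication is now defined as before.
\end{proof}

\subsection{Questions}
The definition of $D$ uses a universal quantifier over units. Is the existential theory of $(A,+,\cdot,t)$ already undecidable?

The definability of $\kk$ in $A$ is raised in \cite{dh}. Can congruences with units define $\kk$, or, in characteristic zero, the subring $\Zz$?

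\end{document}
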